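\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{topsep=0.3em,itemsep=0em}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{mainresult}{Theorem}
\newtheorem{mainproblem}[mainresult]{Problem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\noindent\textit{Proof.}}{\hfill$\blacksquare$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
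\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\title{The exact out-degree threshold for\\ many disjoint directed cycles of distinct lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(k)$ be the least minimum out-degree that forces $k$ vertex-disjoint directed cycles of pairwise distinct lengths. Lichiardopol conjectured that $g(k)$ is finite. Albrechtsen and Steiner recently proved this using the structure theory of digraphs, and asked for the value of $g(k)$.

We show that $g(k)=(k^2+3k-2)/2$ for all sufficiently large $k$, so that complete digraphs are extremal. We also give a short proof that $g(k)\le 10k^2+13k+1$ for every $k$. Both bounds extend to vertex-weighted digraphs. The proofs are elementary. They rest on double counting over all ways of covering a fixed vertex set by one directed path and a collection of directed cycles.
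\end{abstract}

\section{Introduction}

For many problems on packing cycles in undirected graphs, the minimum degree needed is dictated by the number of vertices that the cycles must occupy. Minimum degree $3k-1$ forces $k$ vertex-disjoint cycles by the Corr\'adi--Hajnal theorem~\cite{CH}, and minimum degree $(k^2+5k-2)/2$ forces $k$ vertex-disjoint cycles of distinct lengths by a theorem of Bensmail, Harutyunyan, Le, Li and Lichiardopol~\cite{BHLLL}. In both cases a complete graph shows that the bound is sharp.

Exact results of this kind are rare for digraphs of given minimum out-degree. Bermond and Thomassen~\cite{BT} conjectured that minimum out-degree $2k-1$ forces $k$ vertex-disjoint directed cycles. Thomassen~\cite{Tho} proved that some bound suffices, Alon~\cite{Alo96} and Buci\'c~\cite{Buc} obtained $64k$ and $18k$, and Bang-Jensen, Wang and Wang~\cite{BWW} recently reached $(2+o(1))k$. The exact conjecture is open for $k\ge4$.

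Here we study the corresponding question for distinct lengths. Let $g(k)$ be the least integer such that every digraph $D$ with $\delta^+(D)\ge g(k)$ contains $k$ vertex-disjoint directed cycles of pairwise distinct lengths. Lichiardopol~\cite{Lic} proved that $g(2)=4$, as predicted by Henning and Yeo~\cite{HY}, and conjectured that $g(k)$ exists for every $k$. (The exceptions of minimum out-degree three for $k=2$ are classified in a recent preprint of Do~\cite{Do}.) The conjecture was verified for tournaments and regular digraphs in~\cite{BHLLL}, and by Steiner~\cite{Ste} for digraphs that are highly connected or have bounded directed tree-width. It was then proved in general by Albrechtsen and Steiner~\cite{AS}, who ended their paper with the following question.

\begin{mainproblem}[Albrechtsen and Steiner~\cite{AS}]\label{prob:AS}
Determine $g(k)$.
\end{mainproblem}

Any $k$ disjoint directed cycles of distinct lengths cover at least $2+3+\dots+(k+1)$ vertices, so complete digraphs give $g(k)\ge(k^2+3k-2)/2$; see~\cite{BHLLL,AS}. The upper bound of~\cite{AS} is not explicit. It depends on the Directed Grid Theorem and the Directed Flat Wall Theorem, and it grows by a factor of at least four in each step of an induction on $k$. It therefore remains at least exponential even with a polynomial bound in the Directed Grid Theorem, for which see~\cite{CILNS}. We are not aware of any earlier polynomial upper bound on $g(k)$.

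Our main result solves Problem~\ref{prob:AS} for all but finitely many $k$.

\begin{mainresult}\label{thm:main}
There is $k_0\in\N$ such that for every $k\ge k_0$, every digraph $D$ with $\delta^+(D)\ge(k^2+3k-2)/2$ contains $k$ vertex-disjoint directed cycles of pairwise distinct lengths. That is,
\[
g(k)=\frac{k^2+3k-2}{2}\qquad\text{for all }k\ge k_0.
\]
\end{mainresult}

We do not compute $k_0$, and we do not determine $g(k)$ for $3\le k<k_0$. However, the first step of our argument gives an explicit quadratic bound for every $k$, and with it a short new proof of Lichiardopol's conjecture.

\begin{mainresult}\label{thm:quadratic}
Let $j,m\in\N$. Every digraph $D$ with $\delta^+(D)\ge 10jm+10m+3j+1$ contains $m$ vertex-disjoint directed cycles, each of which has a vertex with at least $j$ out-neighbours on that cycle. In particular, $g(k)\le 10k^2+13k+1$ for every $k\in\N$.
\end{mainresult}

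By a reduction from~\cite{AS}, both bounds carry over to weighted digraphs.

\begin{maincorollary}\label{cor:weights}
Let $D$ be a digraph with positive real weights on its vertices. If $\delta^+(D)\ge10k^2+13k+1$, or if $k\ge k_0$ and $\delta^+(D)\ge(k^2+3k-2)/2$, then $D$ contains $k$ vertex-disjoint directed cycles of pairwise distinct total weights.
\end{maincorollary}

\paragraph{Remarks on the proof and related work.}
The usual route to good bounds for disjoint directed cycles is to contract edges until a minimal counterexample is small, and then to split it at random~\cite{Alo96,Buc,BWW}. Contractions change cycle lengths, so this route is not directly available. Without a bound on the order, splitting a digraph into parts of large minimum out-degree is an open problem~\cite{Alo06}.

We work instead with subdigraphs consisting of one directed path and some directed cycles. An edge leaving the end of the path either cuts off a new cycle or absorbs an old one. We take this operation from Brukhman's recent preprint on Thomass\'e's path conjecture~\cite{Bru}. It is also the familiar move between near-perfect matchings of a bipartite graph, as in the work of Jerrum and Sinclair~\cite{JS}. The operation is reversible, so these subdigraphs are the vertices of a regular \emph{undirected} graph, whatever the in-degrees of $D$ may be. Our main idea is to let every vertex of this graph rank its neighbours and to double count the ranks. We also use a variant of Steiner's trains~\cite{Ste} and the moving-knife procedure of Dubins and Spanier~\cite{DS}.

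\paragraph*{Notation and terminology.}
Digraphs are finite and have no loops or parallel edges, but may have cycles of length two. Paths and cycles are directed, and `disjoint' means vertex-disjoint. We often identify a path or cycle with its vertex set. We write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. The notation $a\gg b$ means that the positive constant $b$ is sufficiently small in terms of $a$.

\paragraph*{Organisation.}
Section~\ref{sec:prelim} introduces states, switches and windows. In Section~\ref{sec:aux} we prove the central counting lemma, deduce Theorem~\ref{thm:quadratic}, and outline the rest of the argument. Section~\ref{sec:frames} proves a stability theorem for counterexamples to Theorem~\ref{thm:main}, and Section~\ref{sec:proof} completes the proof. Weights are treated in Section~\ref{sec:weighted} and open problems in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

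A digraph is \emph{$j$-varied} if it contains cycles of $j$ distinct lengths. A \emph{$j$-train} is a cycle together with $j$ edges that start at one of its vertices and end on the cycle; one of them may be an edge of the cycle. These edges close cycles of distinct lengths, so a $j$-train is $j$-varied. Choosing cycles greedily gives the following.

\begin{observation}\label{obs:greedy}
If $D$ has disjoint subdigraphs $D_1,\dots,D_k$ such that $D_j$ is $j$-varied for every $j\in[k]$, then $D$ contains $k$ disjoint cycles of pairwise distinct lengths. \qed
\end{observation}

From now on, $D$ is a digraph and $\Delta\in\N$ satisfies $\delta^+(D)\ge\Delta+1$. Fix a vertex $r$. For every vertex $v$, fix a set $N(v)$ of exactly $\Delta$ out-neighbours of $v$ other than $r$, and call them the \emph{targets} of $v$.

\begin{definition}[State]
Consider the subdigraphs of $D$ that use only edges $(v,u)$ with $u\in N(v)$, and that are the disjoint union of a path starting at $r$ and any number of cycles. Let $X$ be the vertex set of one with the most vertices. A \emph{state} is such a subdigraph with vertex set exactly $X$, and $\cS$ is the set of all states. The last vertex of the path of a state $F$ is its \emph{end} $v_F$. For $u\in X\setminus\{r\}$ we write $u^-$ for the predecessor of $u$ in the state under consideration.
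\end{definition}

By the maximality of $X$, we have $N(v_F)\subseteq X$ for every state $F$.

\begin{definition}[Switch]
A \emph{switch} is a pair $(F,u)$ with $F\in\cS$ and $u\in N(v_F)$. Its \emph{result} $F^u$ is obtained from $F$ by replacing the edge $(u^-,u)$ with $(v_F,u)$.
\end{definition}

If $u$ lies on the path of $F$, then the part of the path from $u$ to $v_F$ becomes a cycle. If $u$ lies on a cycle, then this cycle is opened and appended to the path. In both cases $F^u$ is a state with end $u^-$, and $(F^u,u)$ is a switch with result $F$. Thus
\begin{equation}\label{eq:involution}
(F,u)\mapsto(F^u,u)\quad\text{is an involution on the set of the $\Delta|\cS|$ switches.}
\end{equation}
We call $F$ and $F^u$ \emph{neighbours}. This makes $\cS$ a $\Delta$-regular undirected graph.

A \emph{segment} of a state $F$ is a path contained in $F$. It is \emph{terminal} if it ends at $v_F$. If two segments meet, then one contains the last vertex of the other. If a segment meets a segment $R$ and is not shorter than $R$, then it contains the first or the last vertex of $R$.

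For $Z\subseteq X$, let $\partial_F(Z)$ be the number of edges of $F$ with exactly one end in $Z$. A union of $n$ segments has $\partial_F\le2n$, and passing to a neighbour of $F$ changes $\partial_F(Z)$ by at most one.

\begin{definition}[Window]
Let $F$ be a state, let $y$ be a vertex with $N(y)\subseteq X$, and let $u\in N(y)$ and $j\in\N$. The \emph{window} $W^F_j(y,u)$ is the shortest segment of $F$ that ends at $u^-$ and contains $j$ targets of $y$. If such a segment exists, the window is \emph{full}; it then starts at a target of $y$. Otherwise $W^F_j(y,u)$ is the longest segment ending at $u^-$. The \emph{$j$-window of a switch} $(F,u)$ is $W_j^F(v_F,u)$.
\end{definition}

\begin{lemma}\label{lem:windows}
Fix $F$, $y$ and $j$, and consider the windows $W_j^F(y,u)$ for $u\in N(y)$.
\begin{enumerate}
\item\label{w:cover} Every vertex lies in the windows of at most $j$ targets.
\item\label{w:disjoint} Among the windows of any $n$ targets, at least $n/(2j)$ are pairwise disjoint.
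\item\label{w:inside} For every $Z\subseteq X$, all but at most $j\,\partial_F(Z)$ targets in $Z$ have their window inside $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the window of $u$ contains $x$, then $u$ is one of the first $j$ targets of $y$ that follow $x$ in $F$. This proves~\ref{w:cover}. For~\ref{w:disjoint}, repeatedly choose a shortest remaining window and discard the at most $2j$ windows containing its first or last vertex. For~\ref{w:inside}, if $u\in Z$ and its window is not inside $Z$, then the window contains the startpoint of an edge of $F$ entering $Z$. Now apply~\ref{w:cover}.
\end{proof}

Call a switch $(F,u)$ \emph{$j$-shallow} if $u$ lies on a cycle of $F$ that contains fewer than $j$ targets of $u^-$.

\begin{observation}\label{obs:switch}
Let $j\in\N$.
\begin{enumerate}
\item\label{s:terminal} The $j$-window of a switch $(F,u)$ is a terminal segment of $F^u$.
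\item\label{s:early} At most $j|\cS|$ switches $(F,u)$ have $u$ on the path of $F$ and a $j$-window that is not full.
\item\label{s:shallow} At most $j|\cS|$ switches are $j$-shallow.
\end{enumerate}
\end{observation}

\begin{proof}
The window ends at $u^-$ and does not use the edge $(u^-,u)$, which gives~\ref{s:terminal}. In~\ref{s:early}, the vertex $u$ is among the first $j$ targets of $v_F$ on the path of $F$. In~\ref{s:shallow}, it is among the last $j$ targets of $v_{F^u}$ on the path of $F^u$, and we apply~\eqref{eq:involution}.
\end{proof}

The next lemma lets us choose disjoint pairs of segments.

\begin{lemma}\label{lem:select}
Let $H_1,\dots,H_n$ be pairwise disjoint segments of a state. For each $i$, let $\cR_i$ be either $\{\emptyset\}$ or a family of at least $2n$ pairwise disjoint segments that avoid $H_i$. Then there are a set $J\subseteq[n]$ with $|J|\ge n/5$ and members $R_i\in\cR_i$ such that the sets $H_i\cup R_i$ with $i\in J$ are pairwise disjoint.
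\end{lemma}

\begin{proof}
Put $R_i=\emptyset$ where $\cR_i=\{\emptyset\}$. Among the segments in the families not yet served, choose a shortest one, assign it to its index, and delete all segments that meet it. Each family loses at most two members, so we can repeat this until all $R_i$ are chosen. They are pairwise disjoint.

Join $i$ and $i'$ if $H_i$ meets $R_{i'}$. In that case one of these two segments contains the last vertex of the other, and each last vertex accounts for at most one such pair. The resulting graph on $[n]$ thus has at most $2n$ edges. By Tur\'an's theorem it has an independent set $J$ of size at least $n/5$.
\end{proof}

\section{The quadratic bound and a proof sketch}\label{sec:aux}

\subsection{Rich segments (Proof of Theorem~\ref{thm:quadratic})}

\begin{definition}[Rich segment]
Let $I$ be a segment of a state $F$, with last vertex $z$. A \emph{$j$-return} for $I$ is a segment of $F$ that avoids $I$, starts at a target of $z$, and ends at a vertex with at least $j$ targets in $I$. We call $I$ \emph{$(j,t)$-rich} in $F$ if $z$ has at least $j$ targets in $I$, or $I$ has $t$ pairwise disjoint $j$-returns.
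\end{definition}

In the first case $D[I]$ contains a $j$-train. If $R$ is a $j$-return with last vertex $w$, then $D[I\cup R]$ contains a $j$-train: go from $z$ through $R$ to $w$, then to the first target of $w$ in $I$, and along $I$ back to $z$. So Lemma~\ref{lem:select} has the following consequence.

\begin{lemma}\label{lem:pack}
If a state has $5m$ pairwise disjoint $(j,10m)$-rich segments, then $D$ contains $m$ disjoint $j$-trains. More precisely, there are $m$ disjoint sets, each spanning a $j$-train and each consisting of one of these segments and at most one of its $j$-returns. \qed
\end{lemma}

Here and below, a set $Z$ \emph{spans} a $j$-train if $D[Z]$ contains one. The following lemma is the heart of the paper.

\begin{lemma}\label{lem:rich}
For all $j,t\in\N$, at most $(t+3j)|\cS|$ switches $(F,u)$ have a $j$-window that is not $(j,t)$-rich in $F$.
\end{lemma}

\begin{proof}
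If $u$ lies on a cycle and the window is not full, then the window covers this cycle, so it is rich unless the switch is $j$-shallow. By Observation~\ref{obs:switch}, at most $2j|\cS|$ switches therefore have a window that is neither full nor rich.

We count the remaining switches by their result. Fix a state $F'$ with end $z$. Let $(F_1,u_1),\dots,(F_q,u_q)$ be the switches with result $F'$ whose $j$-windows $I_1,\dots,I_q$ are full. The $u_i$ are distinct targets of $z$, and the end $v_i$ of $F_i$ is the predecessor of $u_i$ in $F'$. Every $I_i$ is a terminal segment of $F'$, so we may assume that $I_1\subseteq\dots\subseteq I_q$. It suffices to show that $I_i$ is $(j,t)$-rich in $F_i$ whenever $i>t+j$.

We may assume that $z$ has fewer than $j$ targets in $I_i$. For $l\le t+j$, put $R_l=W_1^{F'}(z,u_l)$. These segments are pairwise disjoint. All but at most one of them are full, and so start at a target of $z$. The segment $R_l$ ends at $v_l$, which has $j$ targets in $I_l\subseteq I_i$. If $R_l$ meets the terminal segment $I_i$, then $u_l\in I_i$, and this happens for at most $j-1$ indices $l$. Finally, the only edge of $F'$ that is not in $F_i$ ends at the target $u_i$ of $z$, whereas no edge of $R_l$ ends at a target of $z$. Hence every $R_l$ is a segment of $F_i$, and at least $t$ of them are $j$-returns for $I_i$.
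\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Take $\Delta=10jm+10m+3j$. By Lemma~\ref{lem:rich}, there is a state $F$ for which at least $10jm$ switches $(F,u)$ have a $(j,10m)$-rich $j$-window. By Lemma~\ref{lem:windows}\ref{w:disjoint}, there are $5m$ pairwise disjoint windows among these. Lemma~\ref{lem:pack} gives $m$ disjoint $j$-trains. The bound on $g(k)$ follows from the case $j=m=k$ and Observation~\ref{obs:greedy}.
\end{proof}

\subsection{Proof sketch}

Suppose that $D$ is a counterexample to Theorem~\ref{thm:main}. A second ranking argument gives a state with many special vertices, which we call engines. Each engine is the last vertex of its own segment, its home, and the predecessor of almost every target of the engine has a target in that home. A segment containing $j+1$ such targets can thus be closed into a $j$-train. Cutting out these segments one after another uses about $j$ targets for a $j$-train, which is asymptotically optimal.

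It follows that $D$ cannot contain many subdigraphs that have noticeably more cycle lengths than they use targets. We apply this principle twice. First, it forces the targets of all typical ends to be distributed along the state in roughly the same way. Second, we compare the lengths of cycles that leave an engine $b$ directly with those of cycles that make a short detour through the predecessor $y$ of a target. Unless $N(y)$ nearly equals $N(b)$, the detours create too many new lengths.

Cutting a suitable state after all such vertices $y$ produces $\Delta-o(k)$ disjoint paths, which behave like the vertices of an almost complete digraph. One greedily extended path then makes up for the missing $o(k)$.

\section{Frames and stability}\label{sec:frames}

Throughout this section and the next, we put
\[
d=\frac{k^2+3k-2}{2},\qquad \Delta=d-1=\sum_{i=1}^k(i+1)-2,
\]
and we assume that $\delta^+(D)\ge d$ but $D$ has no $k$ disjoint cycles of distinct lengths. In particular, $D$ has no $k$ disjoint $k$-trains. The letters $\eps,\delta,\beta,\beta',\gamma,\zeta$ denote constants in $(0,1)$, and $k$ is always sufficiently large in terms of them. Asymptotic notation refers to $k\to\infty$. It may depend on these constants, but on nothing else. Note that $\Delta\ge k^2/2$.

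\subsection{Finding a frame}

A state may have very many cycles. We first show that typically few of them matter.

\begin{lemma}\label{lem:components}
For all but $o(|\cS|)$ states $F$, there are at most $6\sqrt k$ components of $F$ that together contain all but at most $k^{7/4}$ targets of $v_F$.
\end{lemma}

\begin{proof}
Call a state \emph{fine} if at most $k^{3/2}$ of its switches have a $k$-window that is not $(k,11k)$-rich. By Lemma~\ref{lem:rich}, at most $14k^{-1/2}|\cS|$ states are not fine. Call a switch $(F,u)$ with $u$ on a cycle of $F$ \emph{useful} if it is not $\lceil4k^{3/2}\rceil$-shallow and $F^u$ is fine. By~\eqref{eq:involution} and Observation~\ref{obs:switch}\ref{s:shallow}, only $O(k^{3/2})|\cS|$ switches with $u$ on a cycle are not useful. So all but $o(|\cS|)$ states have at most $k^{7/4}$ of them.

It remains to show that for every $F$, the vertices $u$ with $(F,u)$ useful lie on fewer than $5\sqrt k$ cycles. Let $(F,u)$ be useful, with $u$ on the cycle $Q$. The end of $F^u$ has at least $4k^{3/2}$ targets in $Q$, and $\partial_{F^u}(Q)=1$. By Lemma~\ref{lem:windows}, at least $2k^{3/2}$ of them have a $k$-window that lies inside $Q$ and is $(k,11k)$-rich in $F^u$, and at least $\sqrt k$ of these windows are pairwise disjoint. They are segments of $F$. They are $(k,10k)$-rich in $F$, because among disjoint returns at most one uses the edge $(v_F,u)$. Thus $5\sqrt k$ such cycles would give $k$ disjoint $k$-trains by Lemma~\ref{lem:pack}.
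\end{proof}

\begin{definition}[Frame]
A \emph{frame} consists of a state $F_0$, a set $B$ of at least $k^{5/3}$ vertices called \emph{engines}, and for each $b\in B$ a neighbour $F_b$ of $F_0$ with end $b$, a \emph{home} $H_b$, and a set $G_b\subseteq N(b)\setminus H_b$ of \emph{good} targets, such that the following hold.
\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{F:home} The homes are pairwise disjoint segments of $F_0$, and $H_b$ is a terminal segment of $F_b$.
\item\label{F:size} We have $|G_b|\ge\Delta-3k^{7/4}$, and $G_b$ meets at most $7\sqrt k$ components of $F_0$.
\item\label{F:return} For every $u\in G_b$, the predecessor of $u$ in $F_0$ has a target in $H_b$.
\end{enumerate}
\end{definition}

By~\ref{F:return}, if a segment $I$ of $F_0$ avoids $H_b$, contains $j$ targets of $b$, and ends at the predecessor of a good target of $b$, then $I\cup H_b$ spans a $j$-train.

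\begin{lemma}\label{lem:frame}
For every $\cF\subseteq\cS$ with $|\cF|\ge\eps|\cS|$, there is a frame with $F_b\in\cF$ for all $b\in B$.
\end{lemma}

\begin{proof}
A $1$-window on a cycle is always full. So by Observation~\ref{obs:switch}\ref{s:early}, at most $|\cS|/k$ states are the result of more than $k$ switches whose $1$-window is not full. Remove these states from $\cF$, together with the exceptions in Lemma~\ref{lem:components}. At least $\eps|\cS|/2$ states remain.

Each remaining state ranks the $\Delta$ switches of which it is the result by the length of their $1$-windows. It \emph{nominates} the $\lceil k^{7/4}\rceil$ switches with the longest ones, breaking ties arbitrarily. By averaging, there is a state $F_0$ for which at least $\eps k^{7/4}/2$ switches $(F_0,w)$ are nominated. For each of them, let $b$ be the predecessor of $w$ in $F_0$, let $F_b=F_0^w$, and let $H_b$ be the $1$-window of $(F_0,w)$. Then~\ref{F:home} holds. If $b$ has at least $k$ targets in $H_b$, then $H_b$ spans a $k$-train, so there are fewer than $k$ such vertices $b$. Let $B$ consist of the others.

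Let $G_b$ be the set of those $u\in N(b)\setminus H_b$ that lie in the components of $F_b$ given by Lemma~\ref{lem:components}, and for which the switch $(F_b^u,u)$ is not nominated and has a full $1$-window. Since $F_b$ and $F_0$ differ by one switch,~\ref{F:size} holds. Let $u\in G_b$. Then $u\ne w$, so $u$ has the same predecessor $y$ in $F_b$ and in $F_0$. The $1$-window of $(F_b^u,u)$ contains a target of $y$. It is a terminal segment of $F_b$ that is no longer than $H_b$, and hence it lies in $H_b$. This proves~\ref{F:return}.
\end{proof}

Given a frame, we write $\partial=\partial_{F_0}$ and define the \emph{cost} of a set $Z\subseteq X$ by
\[
\mu(Z)=\frac1{|B|}\sum_{b\in B}|N(b)\cap Z|.
\]
This is a measure with $\mu(X)=\Delta$ in which every vertex has cost at most one. The results of the next two subsections hold for every frame.

\subsection{Few sets have more cycle lengths than they cost}

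\begin{lemma}\label{lem:profit}
Let $j\in[k]$. There do not exist $\eps k$ or more pairwise disjoint sets $Z\subseteq X$ such that $\partial(Z)\le10$, $\mu(Z)\le j-\eps k$, and $D[Z]$ is $j$-varied.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
Suppose that such sets exist, so that $j\ge\eps k$. Put $m=\lfloor\eps^2k/200\rfloor$, and let $Y$ be the union of $m$ of the sets that contain the fewest engines. These $m$ sets will serve as $i$-varied subdigraphs for $i\in J=\{j-m+1,\dots,j\}$. We shall find disjoint $i$-trains outside $Y$ for all $i\in[k]\setminus J$, contradicting Observation~\ref{obs:greedy}.

The set $Y$ contains at most $\eps|B|/200$ engines, and $\partial(Y)\le10m$. So at most $\eps|B|/200+10m$ homes meet $Y$. Since $\mu(Y)\le m(j-\eps k)$, Markov's inequality shows that at least $\eps|B|/2$ engines $b$ satisfy
\begin{equation}\label{eq:load}
|N(b)\cap Y|\le m(j-\eps k/2).
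\end{equation}
Hence there is a set $B'$ of at least $\eps|B|/4$ engines that satisfy~\eqref{eq:load} and whose homes avoid $Y$. We next set aside $k$ homes without cutting $F_0$ into too many pieces.

\begin{claim}
There are a set $S\subseteq X$ with $\partial(S)=O(\sqrt k)$ and a set $B''\subseteq B'$ of $k$ engines such that $H_b\subseteq S$ and $|G_b\cap S|=O(k^{3/2})$ for all $b\in B''$.
\end{claim}

\begin{claimproof}
Order $X$ linearly by listing the components of $F_0$ one after another, opening each cycle so that no home is broken. Put $q=\lceil\sqrt k\rceil$, and divide the engines of $B'$ into groups of $q$ consecutive ones, ignoring the remainder. The \emph{range} of a group is the smallest interval of the order that contains its homes. The ranges are disjoint, and each has $\partial\le4$. Discard the fewer than $k$ groups whose range spans a $k$-train. The number $n$ of remaining groups is $\Omega(k^{7/6})$.

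Let $b$ belong to a remaining group, with range $L$. No segment of $F_0$ inside $L\setminus H_b$ contains $k+1$ good targets of $b$, since $L$ spans no $k$-train. By~\ref{F:size}, the set $G_b\cap L$ is covered by $O(\sqrt k)$ such segments. Thus $|G_b\cap L|=O(k^{3/2})$.

Choose $2q$ remaining groups uniformly at random, and let $S$ be the union of their ranges. Given that the group of $b$ is chosen, the expected number of targets of $b$ in the other chosen ranges is at most $2q\Delta/n=O(k^{4/3})$. So for some choice, at least half of the $2q^2\ge2k$ chosen engines have $O(k^{4/3})$ such targets.
\end{claimproof}

Delete $Y\cup S$ from $F_0$ and open the remaining cycles. This leaves a family of disjoint paths. Every $b\in B''$ has at least $\Delta-m(j-\eps k/2)-O(k^{7/4})$ good targets on them, and these lie on at most $10m+O(\sqrt k)\le11m$ of the paths.

We treat the numbers $i\in[k]\setminus J$ in decreasing order. Suppose that some current path contains $i+1$ good targets of some unused engine of $B''$. Take the shortest initial segment of this path for which this holds, let $b$ be the engine in question, and let $u\in G_b$ be the last vertex of the segment. Then $H_b$ and the segment without $u$ together span an $i$-train. Delete the segment from the path and mark $b$ as used. By minimality, every unused engine loses at most $i+1$ good targets, and its remaining good targets still lie on at most $11m$ paths.

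Suppose that this procedure gets stuck at $i$, and put $x=\max\{i-m,0\}$. Then an unused engine has at most
\[
11mi\le 11m^2+11mx\le 72m^2+x^2/2
\]
good targets left. On the other hand, $\Delta=\sum_{l\in[k]}(l+1)-2$ and $\sum_{l\in J}(l+1)\ge m(j-m)$. So the number of its good targets that are left is at least
\[
\sum_{l\in[i]\setminus J}(l+1)+\frac{\eps km}{2}-m^2-O(k^{7/4})\ \ge\ \frac{x^2}{2}+99m^2-O(k^{7/4}).
\]
This is a contradiction. Hence the procedure finds all the required trains.
\end{proof}

\subsection{Aligned vertices}

\begin{definition}[Aligned vertex]
A vertex $y$ with $N(y)\subseteq X$ is \emph{$\beta$-aligned} if
$\bigl||N(y)\cap Z|-\mu(Z)\bigr|\le\beta\Delta$ for every $Z\subseteq X$ with $\partial(Z)\le10k$.
\end{definition}

Given $\beta$ and $j$, we call a window $W_j^F(y,u)$ \emph{cheap} if its cost is less than $(1-\beta/4)j$.

\begin{lemma}\label{lem:cheap}
Let $1\le j\le\beta k/50$, and let $F$ be a state at distance at most two from $F_0$. If $N(y)\subseteq X$ and $y$ is not $\beta$-aligned, then $W_j^F(y,u)$ is cheap for more than $\beta\Delta/4$ targets $u$ of $y$.
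\end{lemma}

\begin{proof}
Suppose that at most $\beta\Delta/4$ targets have a cheap window, and let $\partial(Z)\le10k$. Then $j\,\partial_F(Z)\le\beta\Delta/2$. By Lemma~\ref{lem:windows}\ref{w:inside}, at least $|N(y)\cap Z|-3\beta\Delta/4$ targets have a window that lies inside $Z$ and is not cheap. By Lemma~\ref{lem:windows}\ref{w:cover}, the costs of these windows sum to at most $j\mu(Z)$. Hence $\mu(Z)\ge|N(y)\cap Z|-\beta\Delta$. The same holds for $X\setminus Z$. Since $\mu(X)=|N(y)|$, it follows that $y$ is $\beta$-aligned.
\end{proof}

Call an engine $b$ \emph{$\beta$-nice} if it is $\beta$-aligned, $\mu(H_b)\le\sqrt k$, and $|N(b)\cap H_b|\le\beta k$.

\begin{lemma}\label{lem:nice}
All but $o(|B|)$ engines are $\beta$-nice.
\end{lemma}

\begin{proof}
At most $\Delta/\sqrt k=o(|B|)$ homes cost more than $\sqrt k$, and we ignore their engines. If $|N(b)\cap H_b|>\beta k$, then $H_b$ spans a $\lceil\beta k\rceil$-train. By Lemma~\ref{lem:profit}, fewer than $k$ of the remaining engines have this property.

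Suppose that $k$ of the remaining engines are not $\beta$-aligned, and put $j=\lfloor\beta k/50\rfloor$. For each such engine $b$, Lemma~\ref{lem:cheap} gives more than $\beta\Delta/4$ targets $u$ for which $W_j^{F_0}(b,u)$ is cheap. At most $3k^{7/4}$ of them are not good. Among the good ones, at most $7\sqrt k\,j$ have a window that is not full. At most $j$ have a window that meets $H_b$, since such a window must contain $b$. So at least $\beta\Delta/5$ targets remain, and at least $\beta\Delta/(10j)\ge2k$ of their windows are pairwise disjoint.

By Lemma~\ref{lem:select}, we obtain $k/5$ disjoint sets, each consisting of a home $H_b$ and one such window of $b$. Each spans a $j$-train and costs at most $(1-\beta/4)j+\sqrt k$. This contradicts Lemma~\ref{lem:profit}.
\end{proof}

The next lemma allows no exceptions. This is what will bring the final error below $k$.

\begin{lemma}\label{lem:typical}
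Let $\gamma\le\beta/100$ and $j=\lceil\gamma k\rceil$. Let $F$ be a state at distance at most two from $F_0$ such that at most $\beta\Delta/8$ switches $(F,u)$ have a $j$-window that is not $(j,j)$-rich. Then $v_F$ is $\beta$-aligned.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:cheap}, at least $\beta\Delta/8$ switches $(F,u)$ have a $j$-window that is both cheap and $(j,j)$-rich. At least $k$ of these windows are pairwise disjoint. Put $m=\lfloor j/40\rfloor$. Lemma~\ref{lem:pack} gives $4m$ disjoint sets $I\cup R$ that span $j$-trains, where $I$ is a cheap window and $R$ is empty or a $j$-return for $I$. Keep $2m$ of them that together contain at most half of the engines. They meet at most $|B|/2+O(k)$ homes. Choose $\beta'$ with $\beta\gamma\gg\beta'$. By Lemma~\ref{lem:nice}, at least $|B|/3$ engines are $\beta'$-nice and have homes avoiding all the kept sets. Call them \emph{free}.

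The returns may be expensive, and we use free engines to shorten them. Put $\kappa=\beta j/20$. If $\mu(R)\le2\kappa+2$, put $Z=I\cup R$ and call this kept set \emph{finished}. Otherwise, let $R'$ and $R''$ be the shortest initial and final parts of $R$ of cost at least $\kappa$. They are disjoint, and each costs less than $\kappa+1$.

As long as fewer than $m$ sets are finished, take an unused free engine $b$. We claim that for some unfinished set, both $R'$ and $R''$ contain at least four good targets of $b$. Otherwise we could choose, from each of $m$ unfinished sets, one such part with at most three good targets. Since $b$ is $\beta'$-aligned, their union would show that $m\kappa\le3m+3k^{7/4}+\beta'\Delta$, which is false.

For this set, choose $u'\in G_b\cap R'$ that is not the first vertex of $R'$ and has the same predecessor in $F$ and $F_0$. Choose also $u''\in G_b\cap R''$. We can now replace $R$ by the path that follows $R'$ up to the predecessor of $u'$, enters $H_b$, follows it to $b$, moves to $u''$, and follows $R''$ to its end. So $Z=I\cup R'\cup H_b\cup R''$ spans a $j$-train, and we call this set finished as well.

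We end with $m$ disjoint sets $Z$ that span $j$-trains. They satisfy $\partial(Z)\le10$ and
\[
\mu(Z)\le(1-\beta/4)j+2\kappa+2+\sqrt k\le(1-\beta/8)j,
\]
contradicting Lemma~\ref{lem:profit}.
\end{proof}

\subsection{Almost all states are stable}

Call a switch $(F,u)$ \emph{$\eps$-bad} if $|N(u^-)\cap N(v_F)|<(1-\eps)\Delta$. Call a state $F$ \emph{$\eps$-stable} if at most $\eps k$ of the $\Delta$ switches $(F,u)$ are $\eps$-bad.

\begin{theorem}\label{thm:stable}
Fewer than $\eps|\cS|$ states are not $\eps$-stable.
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
Suppose otherwise. Put $\zeta=\eps/100$, choose constants $\eps\gg\delta\gg\beta\gg\gamma\gg\beta'$, and let
\[
j=\lceil\gamma k\rceil,\qquad m=\lceil\delta k\rceil,\qquad \ell=\lfloor k/4\rfloor.
\]
Call a state \emph{typical} if at most $\beta\Delta/8$ of its switches have a $j$-window that is not $(j,j)$-rich. By Lemma~\ref{lem:rich}, at most $32j|\cS|/(\beta\Delta)$ states are atypical. So on average a state has at most $32j/\beta$ atypical neighbours, and by Observation~\ref{obs:switch}\ref{s:shallow} it has at most $j$ switches that are $j$-shallow. By Markov's inequality, at least $\eps|\cS|/2$ states are not $\eps$-stable, have at most $\eps k/20$ atypical neighbours, and have at most $\eps k/20$ switches that are $j$-shallow. Fix a frame, given by Lemma~\ref{lem:frame}, in which every $F_b$ is such a state.

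A \emph{detour} for an engine $b$ is a segment $T$ of $F_0$ that avoids $H_b$, costs at most $\zeta\ell/2$, and consists of two consecutive segments with the following properties. Both start at targets of $b$, their last vertices $y$ and $y'$ (in this order) are $\beta$-aligned, and
\begin{equation}\label{eq:bad}
|N(y)\cap N(b)|<(1-\eps)\Delta.
\end{equation}

\begin{claim}\label{cl:detours}
Every $\beta'$-nice engine $b$ has at least $\eps k/8$ pairwise disjoint detours.
\end{claim}

\begin{claimproof}
We work in $F_b$. Start with the more than $\eps k$ targets $u$ for which $(F_b,u)$ is $\eps$-bad. Discard the first and the last target of $b$ on the path of $F_b$, and the target $w$ with $F_b^w=F_0$.

Next discard every $u$ that is the only target of $b$ on some cycle. We claim that there are at most $\eps k/10$ of these. Otherwise $n=\lceil\eps k/20\rceil$ of them belong to switches that are not $j$-shallow, so their cycles span $j$-trains. As $b$ is $\beta'$-aligned, these $n$ cycles have total cost at most $n+\beta'\Delta\le nj/4$. Half of them then cost at most $j/2$, contradicting Lemma~\ref{lem:profit}.

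For each remaining $u$, let $u^*$ be the next target of $b$ after $u$, and put $T_u=W_2^{F_b}(b,u^*)$. This segment consists of the two full windows $W_1^{F_b}(b,u)$ and $W_1^{F_b}(b,u^*)$. It is a segment of $F_0$, since $u\ne w$. We discard $u$ in three more cases.
\begin{itemize}
\item One of $F_b^u$ and $F_b^{u^*}$ is atypical. This happens at most $\eps k/10$ times.
\item $T_u$ meets $H_b$. Then $u^*\in H_b$ by~\ref{F:home}, so this happens at most $\beta'k$ times.
\item $\mu(T_u)>\zeta\ell/2$. This happens at most $\eps k/10$ times. Otherwise $n=\lceil\eps k/40\rceil$ such segments are pairwise disjoint, and their union has cost more than $n\zeta\ell/2$ but contains only $2n$ targets of the $\beta'$-aligned vertex $b$.
\end{itemize}
At least $\eps k/2$ targets $u$ remain. For each of them, the ends of $F_b^u$ and $F_b^{u^*}$ are $\beta$-aligned by Lemma~\ref{lem:typical}, so $T_u$ is a detour. The claim follows from Lemma~\ref{lem:windows}\ref{w:disjoint}.
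\end{claimproof}

By Lemmas~\ref{lem:nice} and~\ref{lem:select}, there are $m$ engines $b$, all $\beta'$-nice, with detours $T_b$ such that the sets $H_b\cup T_b$ are pairwise disjoint. We add a third segment to each of these sets.

\begin{claim}\label{cl:lengths}
Let $b$ be one of these engines, and let $H_b\cup T_b\subseteq Y\subseteq X$ with $\partial(Y)\le6m$ and $\mu(Y)\le mk/2$. Then $F_0$ has a segment $I$ avoiding $Y$ such that $\mu(I)\le(1+\zeta)\ell$ and $D[H_b\cup T_b\cup I]$ has more than $(1+3\zeta)\ell$ distinct cycle lengths.
\end{claim}

\begin{claimproof}
We have $|N(b)\cap Y|\le mk/2+\beta\Delta$, and $G_b\setminus Y$ is covered by at most $7\sqrt k+6m$ disjoint segments avoiding $Y$. On each of them, divide the good targets into blocks of $\ell+1$ consecutive ones, ignoring the remainder. For each block, take the segment from its first member to the predecessor of its last. This gives a family $\cI$ of disjoint segments with
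\[
(1-7\delta)\Delta\le\ell|\cI|\le\Delta.
\]
Each $I\in\cI$ contains exactly $\ell$ good targets of $b$, and its last vertex has a target in $H_b$.

Let the two parts of $T_b$ have $a$ and $a'$ vertices and end at $y$ and $y'$. Since $|\cI|\le3k$, alignment applies to every union of members of $\cI$. Hence
\[
\sum_{I\in\cI}\bigl||N(x)\cap I|-\mu(I)\bigr|\le2\beta\Delta\quad\text{for }x\in\{b,y,y'\},
\qquad\text{and}\qquad
\sum_{I\in\cI}\bigl||N(b)\cap I|-\ell\bigr|\le7\delta\Delta.
\]
Call $I$ \emph{balanced} if each of $\mu(I)$, $|N(y)\cap I|$ and $|N(y')\cap I|$ is within $\zeta\ell$ of $\ell$. By these estimates, at most $24\delta\Delta/(\zeta\ell)$ members of $\cI$ are not balanced. So at least $(1-\eps/2)\Delta/\ell$ are balanced.

Suppose that the claim fails, and let $I$ be balanced. Number the vertices of $I$ consecutively, and let $A$, $C$ and $C'$ be the sets of positions of the vertices of $G_b$, $N(y)$ and $N(y')$. Fix a path that leads from the last vertex of $I$ through $H_b$ to $b$. There is an integer $L$ such that going from $b$ to position $p\in A$, along $I$, and back by this path gives a cycle of length $L-p$. We may also go from $b$ to $I$ through the first part of $T_b$, through its second part, or through both. Thus $L-p$ is a cycle length for every $p$ in
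\[
A\cup(C-a)\cup(C'-a')\cup(C'-a-a').
\]
This union therefore has at most $(1+3\zeta)\ell$ elements. Now $|A|=\ell$, and each of the other three sets has at least $(1-\zeta)\ell$ elements. So each of them has symmetric difference of size at most $7\zeta\ell$ with $A$. The last two sets are translates of each other by $a$, which gives $|A\,\triangle\,(A+a)|\le14\zeta\ell$. Together with $|C\,\triangle\,(A+a)|\le7\zeta\ell$, this yields $|C\,\triangle\,A|\le21\zeta\ell$.

Summing over all balanced $I$, we obtain $|N(y)\cap N(b)|\ge(1-21\zeta)(1-\eps/2)\Delta\ge(1-\eps)\Delta$. This contradicts~\eqref{eq:bad}.
\end{claimproof}

Apply Claim~\ref{cl:lengths} to the $m$ engines in turn, taking for $Y$ the union of all $m$ sets $H_b\cup T_b$ and all segments $I$ chosen so far. We obtain $m$ disjoint sets, each a union of three segments, with cost at most $(1+2\zeta)\ell$ and with at least $\lceil(1+3\zeta)\ell\rceil$ distinct cycle lengths. This contradicts Lemma~\ref{lem:profit}.
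\end{proof}

\section{Completing the argument (Proof of Theorem~\ref{thm:main})}\label{sec:proof}

We keep the assumptions of Section~\ref{sec:frames}, and we fix $\rho=10^{-6}$ and $\eps=\rho^2$.

A \emph{unit} is a path of $D$ that is divided into one or two consecutive subpaths, its \emph{cells}. Accordingly it is a \emph{single} or a \emph{double}, and its \emph{size} is one or two. Two disjoint units are \emph{linked} if the last vertex of every cell of either unit sends an edge to the first vertex of the other unit. A family of disjoint units is \emph{dense} if it has at most $4\rho\Delta$ doubles and each of its units is linked to all but at most $3\rho\Delta$ of its singles. Every subfamily of a dense family is dense.

\begin{lemma}\label{lem:dense}
Let $j\in[k]$. A dense family of total size $d-j$ can be partitioned into groups, one for each $i\in[k]\setminus\{j\}$, such that the vertices of group $i$ induce an $i$-varied subdigraph of $D$.
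\end{lemma}

\begin{proof}
A \emph{ring} is a cyclic sequence of at least two distinct units in which consecutive units are linked. Call a group of $q\ge2$ units \emph{nested} if it has rings with $2,3,\dots,q$ units, each obtained from the previous one by inserting a unit. A nested group of total size $i+1$ induces an $i$-varied subdigraph. Indeed, traversing only the first cell of each unit in these rings gives $q-1$ cycles of increasing length. Adding the second cells to the last cycle one at a time gives $i+1-q$ longer ones.

Since $\sum_{i\in[k]\setminus\{j\}}(i+1)=d-j$, it suffices to find disjoint nested groups of total sizes $i+1$. For $i\le\sqrt k$ we build them greedily from singles: start with two linked singles, and repeatedly insert an unused single that is linked to two consecutive members of the ring. This uses at most $k$ singles, and at least $\Delta/2$ singles remain.

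Distribute the doubles among the groups with $i>\sqrt k$ so that group $i$ receives at most $(i+1)/100$ of them. Then fill these groups up to their required sizes with a uniformly random partition of the remaining singles. Any given unit is not linked to at most a $6\rho$-fraction of these singles. By Hoeffding's inequality for sampling without replacement~\cite{Hoe}, group $i$ receives more than $(i+1)/50$ such singles with probability at most $e^{-(i+1)/5000}$. By a union bound over $O(k^3)$ events, there is a partition in which this never happens. Then, in a group of $q$ units, each unit is linked to all but at most $q/10$ of them.

Such a group is nested. It contains two linked units. Given a ring with $p<q$ units, at most $\frac q{10}\min\{p,q-p\}$ pairs of a unit in the ring and a unit of the group outside it are not linked. So some outside unit is linked to all but at most $p/5$ units of the ring. It is then linked to two consecutive ones and can be inserted.
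\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\setcounter{claim}{0}
The lower bound was noted in the introduction. For the upper bound, let $k$ be large and let $D$ be a counterexample, as in Section~\ref{sec:frames}.

\begin{claim}\label{cl:family}
There is a dense family of total size $n$, where $\Delta-\eps k-1\le n\le\Delta$.
\end{claim}

\begin{claimproof}
By Theorem~\ref{thm:stable} and averaging, there is an $\eps$-stable state $F$ of which at most $2\eps\Delta$ neighbours are not $\eps$-stable. Put $U=N(v_F)$ and
\[
M=\{x\in X:|N(x)\cap U|\ge(1-2\eps)\Delta\}.
\]
Note that $v_F\in M$. Delete from $F$ all edges that start in $M$. The components that end in $M$ are paths, and they will be our cells. Every vertex whose predecessor in $F$ lies in $M$ is the first vertex of a cell. For distinct cells, write $P\to P'$ if the first vertex of $P'$ is a target of the last vertex of $P$.

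Let $\cA$ be the set of cells that start in $U$. Since $F$ is $\eps$-stable, $\Delta-\eps k\le|\cA|\le\Delta$. For every cell $P$, we have $P\to P'$ for all but at most $3\eps\Delta$ cells $P'\in\cA$. Let $\cK$ be the set of those $P'\in\cA$ for which $P\to P'$ holds for all but at most $\rho\Delta$ cells $P\in\cA$. Then $|\cA\setminus\cK|\le3\rho\Delta$, and so $|\cK|\ge(1-4\rho)\Delta$. Put
\[
h=\max\{0,\lceil\Delta-\eps k-1\rceil-|\cK|\}\le4\rho\Delta.
\]
It suffices to find $h$ disjoint pairs $P\to P'$ with $P\in\cK$ and $P'\notin\cK$. Indeed, take these pairs as doubles and the other cells of $\cK$ as singles. This family is dense and has total size $|\cK|+h$.

For $u\in U$, call the predecessor $x$ of $u$ in $F$ \emph{reliable} if $(F,u)$ is not $\eps$-bad and $F^u$ is $\eps$-stable. This fails for at most $3\eps\Delta$ vertices $u$. Let $x$ be reliable. Then $x\in M$, and all but at most $\eps k$ targets of $x$ have a predecessor $y$ in $F^u$ with $|N(y)\cap N(x)|\ge(1-\eps)\Delta$, which implies $y\in M$. Predecessors in $F$ and $F^u$ differ only at $u$, whose predecessor in $F$ is $x\in M$. So all but at most $\eps k$ targets of $x$ are first vertices of cells. Thus the cell $P$ ending at $x$ satisfies $P\to P'$ for at least $\Delta-\eps k-1$ cells $P'$.

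Every vertex of $U$, except the last one on the path of $F$, is the first vertex of one of the disjoint windows $W_1^F(v_F,u)$. Hence at least $\Delta/2$ cells of $\cK$ are initial parts of such windows that end at a reliable vertex. If at least $\Delta/4$ of these cells equal their window, then each of them satisfies $P\to P'$ for at least $h$ cells $P'\notin\cK$, and we choose the pairs greedily. Otherwise at least $\Delta/4$ of them are followed within their window by another cell. That cell does not start in $U$, and so we again obtain $h$ disjoint pairs.
\end{claimproof}

Fix such a family, and put $s=d+1-n$, so that $2\le s\le\eps k+3$. Choose a single $T_0$. Extend it beyond its last vertex to a maximal path of $D$ that avoids all other units, and denote the extended path by $T_0$ again. All of the at least $d$ out-neighbours of its last vertex $v$ now lie in units. The \emph{surplus} $\sigma(T)$ of a unit $T$ is the number of out-neighbours of $v$ in $T$ minus the size of $T$. Then
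\[
\sum_T\sigma(T)\ge d-n=s-1,
\]
and every single has surplus at least $-1$.

\begin{claim}\label{cl:last}
For some $c\le3s+1$, there is a set of units of total size $c$ that includes $T_0$ and spans a $(c+s-1)$-train.
\end{claim}

\begin{claimproof}
If $\sigma(T_0)\ge s-1$, then $T_0$ alone spans an $s$-train. So assume that $\sigma(T_0)<s-1$. We choose distinct units $T_1,\dots,T_q$ and singles $S_1,\dots,S_q$, all different from $T_0$, where $1\le q\le s$. We require that $S_i$ is linked to $T_i$ and $T_{i+1}$, where $T_{q+1}$ is $T_0$ before its extension. This excludes at most $6\rho\Delta$ singles for each $i$.

Suppose first that at least $\Delta/10$ singles contain an out-neighbour of $v$. Choose at most $s$ units $T_i$ of positive surplus with $\sum_i\sigma(T_i)\ge s-1-\sigma(T_0)$. Then choose the $S_i$ greedily among the singles of non-negative surplus.

Otherwise at most $\Delta/9$ units contain an out-neighbour of $v$. Those with at most three out-neighbours contain at most $\Delta/3$ in total, and $T_0$ contains fewer than $s$. So at least $\Delta/2$ out-neighbours lie in units other than $T_0$ that contain at least four. A unit $T$ with $a\ge4$ out-neighbours satisfies $\sigma(T)-1\ge a/4\ge1$. We can therefore choose at most $s$ such units $T_i$ with $\sum_i(\sigma(T_i)-1)\ge s$, and then choose the $S_i$ greedily.

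In both cases, the units $T_0,T_1,\dots,T_q,S_1,\dots,S_q$ have total surplus at least $s-1$ and total size $c\le3s+1$. Go from $v$ to its first out-neighbour in $T_1$, follow $T_1$ to its end, and then traverse $S_1,T_2,\dots,T_q,S_q,T_0$. This cycle contains all of the at least $c+s-1$ out-neighbours of $v$ in these units.
\end{claimproof}

Put $j=c+s-1\le4s\le k$. The units not used in Claim~\ref{cl:last} form a dense family of total size $n-c=d-j$. By Lemma~\ref{lem:dense}, they provide disjoint $i$-varied subdigraphs for all $i\in[k]\setminus\{j\}$, and Claim~\ref{cl:last} provides a $j$-varied subdigraph disjoint from these. By Observation~\ref{obs:greedy}, $D$ contains $k$ disjoint cycles of pairwise distinct lengths. This contradiction completes the proof.
\end{proof}

\section{Weighted versions}\label{sec:weighted}

Albrechtsen and Steiner derive their weighted results from the unweighted statement alone. Their argument gives the following.

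\begin{theorem}[{\cite[Corollaries~3 and~4, proved in Section~6]{AS}}]\label{thm:reduction}
Let $k,d\in\N$ be such that every digraph of minimum out-degree at least $d$ contains $k$ disjoint cycles of pairwise distinct lengths. Then a digraph $D$ contains $k$ disjoint cycles of pairwise distinct total weights in each of the following cases:
\begin{enumerate}
\item $\delta^+(D)\ge d$ and the vertices have positive real weights;
\item $\delta^+(D)\ge md$ and the edges have positive real weights that take at most $m$ values.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Combine Theorem~\ref{thm:reduction}(i) with Theorems~\ref{thm:main} and~\ref{thm:quadratic}.
\end{proof}

Constant weights show that Corollary~\ref{cor:weights} is sharp for $k\ge k_0$. In the same way, Theorem~\ref{thm:reduction}(ii) shows that for $k\ge k_0$, minimum out-degree $m(k^2+3k-2)/2$ suffices for positive edge-weightings with at most $m$ values.

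\section{Concluding remarks}\label{sec:conc}

The formula in Theorem~\ref{thm:main} also holds for $k=1$ and, by~\cite{Lic}, for $k=2$. Our stability argument needs $k$ to be large, so the following remains open.

\begin{problem}
Is $g(k)=(k^2+3k-2)/2$ for every $k\in\N$? In particular, is $g(3)=8$?
\end{problem}

Theorem~\ref{thm:quadratic} finds disjoint trains, whereas the proof of Theorem~\ref{thm:stable} also uses the actual lengths of cycles. It is natural to ask for an exact result for trains. A positive answer to the next question would settle both the previous problem and the Bermond--Thomassen conjecture.

\begin{problem}
Let $j_1,\dots,j_m\in\N$. Does every digraph of minimum out-degree at least $\sum_{i=1}^m(j_i+1)-1$ contain disjoint subdigraphs $D_1,\dots,D_m$ such that $D_i$ is a $j_i$-train for each $i$?
\end{problem}

\end{document}
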